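\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The characterization of Ribaucour partial tubes]
{A short proof of the characterization of Ribaucour partial tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Chion and Tojeiro that an immersion of a product of two manifolds into a space form is a Ribaucour partial tube if and only if the product net is orthogonal, the second fundamental form is adapted to it, and the leaves of the first factor are extrinsic spheres. The proof rests on one observation: after an explicit rescaling in the light cone, the leaves of the second factor all have the same tangent spaces. It is self-contained, treats all space forms at once, and allows the mean curvature vector field of the spherical leaves to vanish.
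\end{abstract}

\maketitle

\noindent\emph{2020 Mathematics Subject Classification:} 53B25.\vspace{1ex}

\noindent\emph{Key words and phrases:} {\small\em Ribaucour partial tube, spherical foliation, light cone.}

\section{Introduction}

In \cite{t2}, Tojeiro characterized partial tubes as the immersions $f\colon M_0\times M_1\to\R^m$ for which the distributions $E_0$ and $E_1$ tangent to the factors are orthogonal and preserved by the shape operators, with $E_0$ totally geodesic. Chion and Tojeiro \cite{ct} solved the corresponding problem when $E_0$ is only spherical. The immersions that arise, called \emph{Ribaucour partial tubes}, are foliated by Ribaucour transforms of a single submanifold. This characterization (Theorem 8 of \cite{ct}, with converse Corollary 6) is the result on which the applications in that paper are built. It extends a theorem of Dajczer, Florit and Tojeiro \cite{dft} on Dupin principal normals with integrable conullity.

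The proof in \cite{ct}, the only one we know of, starts from a lemma, quoted from earlier work, that places each leaf of $E_0$ in a round sphere. These spheres are parametrized by inversions. Their tangent spaces are then found by reflections, with separate arguments for the direction of the mean curvature vector field $Z$ of $E_0$ and for its orthogonal complement. Differentiating the parametrization leads to a differential equation in a normal bundle, and an integrating factor for that equation supplies the Ribaucour data. As written, the argument divides by $\|Z\|$. The converse is obtained by computing the shape operators of a Ribaucour partial tube and its second derivatives along $E_0$.

In this note we replace these steps by a single observation. Regard the space form as a section of the light cone, and divide each leaf $f(x,\cdot)$ by the length along it of a fixed nonzero vector of $T_xM_0$. \emph{The resulting immersions of $M_1$ all have the same tangent spaces} (Lemma \ref{le:main}). The inner product of any two of them is therefore constant, and the Ribaucour data can be written down at once (Theorem \ref{thm:main}). No sphere is constructed, no inversion is differentiated, and the zeros of $Z$ play no role. The same property gives the converse (Proposition \ref{prop:lifts} and Corollary \ref{cor:conv}). Nothing depends on the curvature of the ambient space, so we also obtain the extension to space forms that is left to the reader in \cite{ct}.

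Several ingredients come from earlier work. Rescaling in the light cone is a standard way of turning conformal questions into isometric ones; see Chapter 9 of \cite{book}, and \cite{t1} for its use in decomposition theorems. In M\"obius geometry, the submanifolds orthogonal to a congruence of spheres are described as parallel null line bundles; see \cite{bc}, and \cite{htz} for cyclic systems. The constancy of inner products of parallel sections is used in \cite{bh} in connection with Bianchi permutability. Our contribution is to notice that the hypotheses of the theorem provide such parallel sections explicitly, and that the theorem follows directly from this. The last step, which obtains the fiber from differences of Combescure transforms, is as in \cite{ct}.

\section{The Ribaucour transformation in the light cone}

This section fixes the model of the space forms and writes the Ribaucour transformation in it. All manifolds are connected and of positive dimension.

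Let $w$ be a nonzero vector of the Lorentz space $\mathbb{L}^{m+2}$ with $\ip ww=-c$. We take as $\Q_c^m$ a connected component of
$$
\{p\in\mathbb{L}^{m+2}:\ \ip pp=0,\ \ip pw=1\}.
$$
Let $\Pi$ be the orthogonal projection onto $w^\perp$ if $c\neq0$, and onto $\R^m=\{o,w\}^\perp$, for a fixed $o\in\Q_0^m$, if $c=0$. Then $\Pi$ maps $\Q_c^m$ isometrically onto the usual model of the space form, with inverse $u\mapsto u-w/c$ or $u\mapsto o+u-\frac12\|u\|^2w$, respectively.

Orthogonal null vectors are proportional. Hence, for $p,q\in\Q_c^m$,
\begin{equation}\label{eq:null}
\ip pq=0\quad\text{if and only if}\quad p=q.
\end{equation}
If $p^\top$ is the component of $p$ in $T_q\Q_c^m=\{q,w\}^\perp$, then $\sigma_q(p)=p^\top/\ip pq$ is the stereographic projection with pole $q$. It embeds $\Q_c^m$ in the sphere $T_q\Q_c^m\cup\{\infty\}$, with $\sigma_q(q)=\infty$. For $c=0$ and $o=q$, it is the map $u\mapsto-2u/\|u\|^2$.

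Let $h\colon M\to\Q_c^m$ be an immersion, with $M$ carrying the induced metric, and let $\alpha$ be its second fundamental form. If $\bar\nabla$ denotes the derivative in $\mathbb{L}^{m+2}$, the Gauss formula reads
\begin{equation}\label{eq:gauss}
\bar\nabla_Xh_*Y=h_*\nabla_XY+\alpha(X,Y)-\ip XY(w+ch).
\end{equation}
Following \cite{dt}, let $\mathcal D(h)$ be the space of pairs $(\varphi,\beta)\in C^\infty(M)\times\Gamma(N_hM)$ such that
$$
\alpha(\grad\varphi,Y)+\nabla_Y^\perp\beta=0\quad\text{for all } Y\in TM.
$$
Notice that $(0,\beta)\in\mathcal D(h)$ means that $\beta$ is parallel. The \emph{Combescure transform} and the \emph{Ribaucour transform} of $h$ determined by $(\varphi,\beta)\in\mathcal D(h)$ are, respectively,
\begin{equation}\label{eq:rib}
\F=h_*\grad\varphi+\beta+\varphi(w+ch)
\quad\text{and}\quad
\mathcal R_{(\varphi,\beta)}h=h-\frac{2\varphi}{\ip\F\F}\,\F .
\end{equation}
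Since $\Pi w=0$ and $\ip{\Pi\F}{\Pi\F}=\ip\F\F$, applying $\Pi$ to \eqref{eq:rib} gives exactly the formulas of \cite{dt} and \cite{ct}. We will recognize Combescure transforms by the following known criterion (cf.\ \cite{dt}).

\begin{lemma}\label{le:comb}
A smooth map $\F\colon M\to w^\perp$ is the Combescure transform determined by some $(\varphi,\beta)\in\mathcal D(h)$ if and only if $\F_*TM\subset h_*TM$. In this case $\varphi=\ip\F h$.
\end{lemma}

\begin{proof}
Write $\F=h_*U+\beta+\varphi(w+ch)$, with $U$ tangent, $\beta$ normal and $\varphi=\ip\F h$. By \eqref{eq:gauss} and the Weingarten formula, modulo $h_*TM$ we have
$$
\F_*Y\equiv\alpha(U,Y)+\nabla_Y^\perp\beta+\big(Y(\varphi)-\ip UY\big)(w+ch).
$$
This vanishes for all $Y$ if and only if $U=\grad\varphi$ and $(\varphi,\beta)\in\mathcal D(h)$.
\end{proof}

A \emph{lift} of $h$ is a map $g=ah$, where $a\in C^\infty(M)$ has no zeros. Since $\ip gg=0$, both $g$ and $h$ are orthogonal to $g_*TM$. Since $g_*Y=ah_*Y+Y(a)h$ and $\ip{g_*Y}{w}=Y(a)$, the lift is an immersion and
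\begin{equation}\label{eq:lift}
h_*TM=\{v-\ip vw\,h:\ v\in g_*TM\}
\end{equation}
at each point.

\section{Ribaucour partial tubes}

In this section we recall the definition of a Ribaucour partial tube and derive its basic properties. Only the definitions are needed in the next section.

Let $f_1\colon M_1\to\Q_c^m$ be an immersion and let $\xi_1,\dots,\xi_k$ be orthonormal parallel normal vector fields. They span a parallel flat subbundle $\mathcal L$ of $N_{f_1}M_1$, and $\Psi(t)=\sum_it_i\xi_i$ defines a parallel vector bundle isometry $\Psi\colon M_1\times\R^k\to\mathcal L$. Given $(\varphi,\beta)\in\mathcal D(f_1)$ and an immersion $f_0\colon M_0\to\mathbb S^k=\R^k\cup\{\infty\}$, set
\begin{equation}\label{eq:tube}
f(x,\cdot)=\mathcal R_{(\varphi,\,\beta+\Psi(f_0(x)))}f_1,\qquad x\in M_0.
\end{equation}
If $f_0(x)=\infty$, the right-hand side stands for its limit, which is $f_1$. When \eqref{eq:tube} defines an immersion $f\colon M_0\times M_1\to\Q_c^m$, it is the \emph{Ribaucour partial tube determined by} $(f_0,f_1,\Psi,\varphi,\beta)$.

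In \cite{ct} the fiber $f_0$ is written as a map into $\R^k$. However, a Ribaucour transform differs from $f_1$ wherever $\varphi\neq0$, so the value $\infty$ must be allowed if $f_1$ is to be a leaf of $f$, as it is in Theorem 8 of \cite{ct}. Indeed, in the proof of that theorem, as in \cite{dft}, the base is reached as the leaf at infinity.

We say that an immersion $f\colon M_0\times M_1\to\Q_c^m$ has \emph{parallel lifts} if each $f(x,\cdot)$ has a lift $g_x$ such that, for every $y\in M_1$, the subspace
$$
V(y)=g_{x*}T_yM_1\subset\mathbb L^{m+2}
$$
does not depend on $x$. No regularity of $g_x$ with respect to $x$ is required.

\begin{proposition}\label{prop:lifts}
Every Ribaucour partial tube has parallel lifts.
\end{proposition}

\begin{proof}
The function $\varphi$ has no zeros, for $\varphi(y)=0$ would make $f(\cdot,y)$ constant. Set $g=f_1/\varphi$ and $V=g_*TM_1$. If $f_0(x)=\infty$, take $g_x=g$. Otherwise, let $\F_x$ be the Combescure transform determined by $(\varphi,\beta+\Psi(f_0(x)))$ and take
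$$
g_x=-\frac{\ip{\F_x}{\F_x}}{2\varphi}\,f(x,\cdot)=\F_x-\tfrac12\ip{\F_x}{\F_x}\,g.
$$
By Lemma \ref{le:comb} and \eqref{eq:lift}, we have $\ip{g_x}{g}=1$, and each $g_{x*}Y$ has the form $v+bg$ with $v\in V$ and $b\in\R$. In particular $\ip{g_{x*}Y}{g}=0$, so differentiating $\ip{g_x}{g}=1$ gives $g_x\perp V$. Hence $b=\ip{g_{x*}Y}{g_x}=0$. Thus $g_{x*}TM_1\subset V$, and equality holds because $g_x$ is an immersion.
\end{proof}

Let $(E_0,E_1)$ be the product net of $M_0\times M_1$, that is, the pair of distributions tangent to the factors. When they are orthogonal, $E_0$ is called \emph{spherical} if there is $Z\in\Gamma(E_1)$ such that
$$
(\nabla_XX')_{E_1}=\ip X{X'}Z\quad\text{and}\quad(\nabla_XZ)_{E_1}=0
\qquad\text{for all } X,X'\in\Gamma(E_0).
$$

\begin{corollary}\label{cor:conv}
A Ribaucour partial tube $f\colon M_0\times M_1\to\Q_c^m$ has the following properties:
\begin{itemize}
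\item[(i)] $E_0$ and $E_1$ are orthogonal in the induced metric.
\item[(ii)] $\alpha(X,Y)=0$ for all $X\in E_0$ and $Y\in E_1$.
\item[(iii)] $E_0$ is spherical.
\end{itemize}
\end{corollary}

\begin{proof}
We work along a leaf $M_0\times\{y\}$. By Proposition \ref{prop:lifts} and \eqref{eq:lift}, $E_1$ is spanned there by the vector fields $Y_v$, for constant $v\in V(y)$, given by
$$
f_*Y_v=v-\ip vw\,f.
$$
Differentiating $\ip fv=0=\ip ff$ along $X\in E_0$ gives (i). Differentiating the displayed equation and using \eqref{eq:gauss} gives
$$
\alpha(X,Y_v)=0\quad\text{and}\quad\nabla_XY_v=-\ip vw\,X.
$$
The first equation is (ii). The second says that each $Y_v$ is parallel in the normal connection of the leaf, and that the leaf is umbilical with $\ip Z{Y_v}=\ip vw$. Since these inner products are constant, $Z$ is parallel as well.
\end{proof}

\section{The characterization of Ribaucour partial tubes}

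We now show that the properties in Corollary \ref{cor:conv} hold only for Ribaucour partial tubes. They are used solely through the next lemma.

\begin{lemma}\label{le:main}
An immersion $f\colon M_0\times M_1\to\Q_c^m$ satisfying {\rm (i)} to {\rm (iii)} has parallel lifts. Namely, one can take $g_x=f(x,\cdot)/\|X\|$, where $X$ is any nonzero vector of $T_xM_0$, regarded as a section of $E_0$ along $\{x\}\times M_1$.
\end{lemma}

\begin{proof}
For $Y\in E_1$, set
$$
\theta(Y)=f_*Y+\ip YZ\,f.
$$
Let $\gamma$ be a curve in $M_0\times\{y\}$, and let $Y$ be a section of $E_1$ along $\gamma$ that is parallel in the normal connection of this leaf. By (iii), $\ip YZ$ is constant and $\nabla_{\gamma'}Y=-\ip YZ\gamma'$. Then (i), (ii) and \eqref{eq:gauss} give $\bar\nabla_{\gamma'}f_*Y=-\ip YZf_*\gamma'$, that is, $\theta(Y)$ is constant along $\gamma$. Since $M_0$ is connected, $V(y)=\theta(E_1(x,y))$ does not depend on $x$.

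Now let $X$ and $Y$ be vector fields on $M_0$ and $M_1$, with $X(x)\neq0$. They commute on the product, so
$$
Y(\|X\|^2)=2\ip{\nabla_XY}{X}=-2\ip YZ\|X\|^2.
$$
Therefore $g_{x*}Y=\theta(Y)/\|X\|$, and hence $g_{x*}T_yM_1=V(y)$.
\end{proof}

\begin{theorem}[Chion--Tojeiro \cite{ct}]\label{thm:main}
Let $f\colon M_0\times M_1\to\Q_c^m$ be an immersion satisfying {\rm (i)} to {\rm (iii)}. Fix any $\bar x\in M_0$ and consider the immersion $f_1=f(\bar x,\cdot)$. Then there exist a parallel flat subbundle $\mathcal L$ of $N_{f_1}M_1$, a parallel vector bundle isometry $\Psi\colon M_1\times\R^k\to\mathcal L$, an immersion $f_0\colon M_0\to\R^k\cup\{\infty\}$ and $(\varphi,\beta)\in\mathcal D(f_1)$ such that $f$ is the Ribaucour partial tube determined by $(f_0,f_1,\Psi,\varphi,\beta)$.
\end{theorem}

\begin{proof}
Take the lifts $g_x$ of Lemma \ref{le:main}, and write $g=g_{\bar x}=f_1/\varphi$. The maps $g_x$ and $g$ are orthogonal to $V$ and their derivatives lie in $V$. Hence
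$$
\kappa_x=\ip{g_x}{g}
$$
is constant on $M_1$. By \eqref{eq:null}, it vanishes if and only if $f(x,\cdot)=f_1$. If $\kappa_x\neq0$, define $\F_x\colon M_1\to w^\perp$ by
\begin{equation}\label{eq:F}
\F_x=\frac{g_x-\ip{g_x}{w}f_1}{\kappa_x}
=\varphi\,\frac{f(x,\cdot)-f_1}{\ip{f(x,\cdot)}{f_1}}.
\end{equation}
Writing $v=g_{x*}Y$, which belongs to $V=g_*TM_1$, the first expression gives
$$
\kappa_x\F_{x*}Y=\big(v-\ip vw f_1\big)-\ip{g_x}{w}f_{1*}Y,
$$
and this lies in $f_{1*}TM_1$ by \eqref{eq:lift}. The second expression gives
$$
\ip{\F_x}{f_1}=\varphi\quad\text{and}\quad
\ip{\F_x}{\F_x}=-\frac{2\varphi^2}{\ip{f(x,\cdot)}{f_1}}.
$$
Thus, by Lemma \ref{le:comb}, $\F_x$ is the Combescure transform determined by a pair $(\varphi,\beta_x)\in\mathcal D(f_1)$, and
$$
f(x,\cdot)=f_1-\frac{2\varphi}{\ip{\F_x}{\F_x}}\,\F_x=\mathcal R_{(\varphi,\beta_x)}f_1.
$$

Since $f$ is an immersion, there is $z\in M_0$ with $\kappa_z\neq0$. Set $\beta=\beta_z$. As $\varphi$ does not depend on $x$, the normal vector fields $\beta_x-\beta=\F_x-\F_z$ are parallel. Parallel normal vector fields have constant inner products, so their real span has a finite orthonormal basis $\xi_1,\dots,\xi_k$. This defines $\mathcal L$ and $\Psi$. Define $f_0$ by $\Psi(f_0(x))=\beta_x-\beta$ if $\kappa_x\neq0$, and by $f_0(x)=\infty$ otherwise. Then \eqref{eq:tube} holds for every $x\in M_0$.

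Finally, fix $y\in M_1$ and set $q=f_1(y)$. Taking components in $T_q\Q_c^m$ in \eqref{eq:F} yields
$$
\Psi(f_0(x))(y)=\varphi(y)\big(\sigma_q(f(x,y))-\sigma_q(f(z,y))\big),
$$
where both sides are $\infty$ if $\kappa_x=0$. Hence $f_0$ coincides, up to a similarity, with the immersion $\sigma_q\circ f(\cdot,y)$.
\end{proof}

\begin{remarks}
$1)$ The set $S=f_0^{-1}(\infty)$ is closed and discrete, because $f_0$ is an immersion, and it reduces to $\{\bar x\}$ if $f$ is injective. On $M_0\setminus S$ the fiber takes values in $\R^k$. Any given $x\in M_0$ lies outside $S$ once $\bar x$ is chosen with $f(\bar x,\cdot)\neq f(x,\cdot)$. Thus fibers in $\R^k$ suffice for local statements.\vspace{1ex}

\noindent $2)$ The data are explicit and global, and neither factor needs to be simply connected. The function $\varphi$ is the length along $\{\bar x\}\times M_1$ of a fixed vector of $T_{\bar x}M_0$, and the fiber is a stereographic image of any one leaf of $E_0$. For instance, for the polar coordinates $f(x,y)=ye^{ix}$ of the punctured plane, with $\bar x=0$ and $z=\pi$, one finds $\varphi(y)=y$, $\beta=0$, $\xi_1=i$ and $f_0(x)=-\cot(x/2)$.
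\end{remarks}

\begin{thebibliography}{9}

\bibitem{bc} F. E. Burstall and D. M. J. Calderbank,
\emph{Conformal submanifold geometry I--III}, arXiv:1006.5700.

\bibitem{bh} F. E. Burstall and U. Hertrich-Jeromin,
\emph{The Ribaucour transformation in Lie sphere geometry},
Differential Geom. Appl. \textbf{24} (2006), 503--520.

\bibitem{ct} S. Chion and R. Tojeiro,
\emph{Ribaucour partial tubes and hypersurfaces of Enneper type}, arXiv:2105.13842.

\bibitem{dft} M. Dajczer, L. A. Florit and R. Tojeiro,
\emph{Reducibility of Dupin submanifolds},
Illinois J. Math. \textbf{49} (2005), 759--791.

\bibitem{dt} M. Dajczer and R. Tojeiro,
\emph{Commuting Codazzi tensors and the Ribaucour transformation for submanifolds},
Results Math. \textbf{44} (2003), 258--278.

\bibitem{book} M. Dajczer and R. Tojeiro,
\emph{Submanifold Theory: Beyond an Introduction},
Universitext, Springer, 2019.

\bibitem{htz} U. Hertrich-Jeromin, E.-H. Tjaden and M. T. Z\"urcher,
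\emph{On Guichard's nets and cyclic systems}, arXiv:dg-ga/9704003.

\bibitem{t1} R. Tojeiro,
\emph{Conformal immersions of warped products},
Geom. Dedicata \textbf{128} (2007), 17--31.

\bibitem{t2} R. Tojeiro,
\emph{A decomposition theorem for immersions of product manifolds},
Proc. Edinb. Math. Soc. \textbf{59} (2016), 247--269.

\end{thebibliography}

\end{document}
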